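\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vphi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\hten}{\widehat{\otimes}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\LOQ}{L^1(\mathbb{G})}
\newcommand{\LTQ}{L^2(\mathbb{G})}
\newcommand{\LPQ}{L^p(\mathbb{G})}
\newcommand{\LIQ}{L^{\infty}(\mathbb{G})}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lm}{\lambda}

\begin{document}

\title[Norm density of characters beyond the Kac case]{Norm density of characters on compact quantum groups beyond the Kac case}
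\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the irreducible characters span a norm dense subspace of the cocommutative part of $C(\G)$ whenever the compact quantum group $\G$ has the fusion rules of a compact group. This answers a question of Woronowicz for $SU_q(N)$ and all other Drinfeld--Jimbo deformations. For an arbitrary compact quantum group we prove density of characters among the class functions in $\LPQ$, for every $1\leq p<\infty$. Finally, we show that the center of $\LOQ$ is contractively complemented precisely when $\G$ is a Kac algebra, and that it can fail to be completely complemented with any constant.
\end{abstract}
\maketitle

\section{Introduction}

A continuous class function on a compact group is a uniform limit of linear combinations of characters. Woronowicz asked whether the same is true of compact quantum groups \cite[after Proposition 5.11]{Wo}, the class functions now being the elements of $ZC(\G):=\{x\in C(\G)\mid\Gamma(x)=\Sigma\Gamma(x)\}$. Lemeux gave a positive answer for compact Kac algebras \cite[Theorem 1.4]{Lemeux}. For general $\G$, Alaghmandan and Crann proved the corresponding statements in $\LTQ$ and, for the weak* topology, in $\LIQ$ \cite[Proposition 3.4, Theorem 3.7]{AC}. The norm density asserted in the journal version of their paper was later withdrawn. Daws, Krajczok and Voigt \cite[\S8]{DKV} treat density questions of this kind under the central approximation property. Han \cite{Han} recently showed that the answer can be negative if the reduced algebra $C(\G)$ is replaced by the universal one. As far as we know, the question has remained open for Woronowicz's own examples $SU_q(N)$, $N\geq3$.

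In this note we upgrade the weak* density theorem of \cite{AC} to norm density for every $\G$ with the fusion rules of a compact group (Theorem \ref{t:norm}). The group need not be connected or Lie, and nothing is assumed about dimensions, co-amenability or approximation properties. In particular, all Drinfeld--Jimbo deformations are covered. With no hypothesis at all on $\G$, we extend the results of \cite{AC} from $p=2,\infty$ to the whole range $1\leq p\leq\infty$ (Theorem \ref{t:Lp}). The case $p=1$ was obtained there for Kac algebras. We also prove the converse of the complementation theorem \cite[Theorem 3.8]{AC}: a contractive projection onto the center $\mc{Z}(\LOQ)$ exists only for Kac algebras (Theorem \ref{t:Kac}). Outside the Kac case the center differs from the space of integrable class functions, and we do not settle the conjecture of \cite{AC} that it is always the closed span of the \emph{quantum} characters.

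\section{Compact quantum groups}

We follow the notation of \cite{AC} and refer to \cite{NT} for background. A compact quantum group $\G$ has a von Neumann algebra $\LIQ$, a co-multiplication $\Gamma$ and a faithful normal Haar state $\vphi$, with GNS map $\Lambda_\vphi:\LIQ\rightarrow\LTQ$. The flip on $\LIQ\overline{\ten}\LIQ$ is $\Sigma$. The predual $\LOQ$ is a Banach algebra under $f\star g=(f\ten g)\circ\Gamma$. For $f\in\LOQ$ and $x,y\in\LIQ$ we write $(x\cdot f)(y)=f(yx)$ and $(f\cdot x)(y)=f(xy)$.

The coefficients $u^\al_{ij}$, $1\leq i,j\leq n_\al$, of the irreducible unitary co-representations $\al\in\Irr(\G)$ span a weak* dense $*$-subalgebra $\mc{A}$, whose norm closure is $C(\G)$. Bases can be chosen so that
\begin{equation}\label{e:PW}
\vphi((u^\be_{kl})^*u^\al_{ij})=\frac{\delta_{\al\be}\delta_{ik}\delta_{jl}}{\lm^\al_id_\al},\qquad
\vphi(u^\be_{kl}(u^\al_{ij})^*)=\frac{\delta_{\al\be}\delta_{ik}\delta_{jl}\lm^\al_j}{d_\al},
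\end{equation}
where $F^\al=\mathrm{diag}(\lm^\al_i)$ is positive and $d_\al=\sum_i\lm^\al_i=\sum_i1/\lm^\al_i$. The quantum group is a \emph{Kac algebra} when every $F^\al$ is the identity.

For $f\in\LOQ$ put $\widehat f(\al)=[f((u^\al_{ij})^*)]_{i,j}$. These matrices determine $f$, and $f\mapsto\widehat f(\al)$ is a homomorphism of $\LOQ$ onto $M_{n_\al}(\C)$. Consequently,
\begin{equation}\label{e:center}
f\in\mc{Z}(\LOQ)\quad\Longleftrightarrow\quad\widehat f(\al)\in\C1\ \text{ for all }\al\in\Irr(\G).
\end{equation}

The \emph{characters} $\chi^\al=\sum_iu^\al_{ii}$ are orthonormal with respect to $\vphi$. They satisfy $(\chi^\al)^*=\chi^{\overline\al}$ and $\chi^\al\chi^\be=\sum_\gamma N^\gamma_{\al\be}\chi^\gamma$, where $N^\gamma_{\al\be}$ is the multiplicity of $\gamma$ in $\al\ten\be$. We set
$$\mc{N}_0=\spn\{\chi^\al\mid\al\in\Irr(\G)\},\qquad\mc{N}=\mc{N}_0''.$$
Since $\vphi(\chi^\al\chi^\be)=\delta_{\overline\al\be}$, the Haar state is a trace on $\mc{N}$. We say that $\G$ \emph{has the fusion rules of} a compact group $K$ if there is a bijection between $\Irr(\G)$ and $\Irr(K)$ preserving the numbers $N^\gamma_{\al\be}$. The bijection is not required to preserve dimensions.

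Let $\LPQ$ be the Haagerup $L^p$-space of $\LIQ$, and let $D$ be the density of $\vphi$. For $1\leq p\leq\infty$, the map $\iota_p(\eta)=\eta D^{1-1/p}$ is a contractive injection of $\LPQ$ into $\LOQ$. It is a left $\LIQ$-module map, and it sends $xD^{1/p}$ to $x\cdot\vphi$. We will use the fact that for $p<\infty$, a bounded net $x_i\rightarrow x$ converging strongly in $\LIQ$ satisfies $x_i\eta\rightarrow x\eta$ in norm for each $\eta\in\LPQ$ \cite[Lemma 2.3]{Junge}.

\section{Central Subalgebras}

For $a,b\in\mc{A}$, let $a*b\in\mc{A}$ be determined by $\vphi\cdot(a*b)=(\vphi\cdot a)\star(\vphi\cdot b)$. Then
$$(x\cdot\vphi)(a*b)=(\vphi\ten\vphi)((a\ten b)\Gamma(x)),\qquad x\in\LIQ.$$
This lets us express the equation $\Gamma(x)=\Sigma\Gamma(x)$ in a form that makes sense for unbounded $x$. We define the spaces of \emph{class functions} by
$$Z\LOQ=\{f\in\LOQ\mid f(a*b)=f(b*a),\ a,b\in\mc{A}\},\qquad Z\LPQ=\iota_p^{-1}(Z\LOQ).$$
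In particular $Z\LIQ=\{x\in\LIQ\mid\Gamma(x)=\Sigma\Gamma(x)\}$, as in \cite{AC}. Two lemmas lead to the first density theorem.

\begin{lem}\label{l:coeff}
Let $\G$ be a compact quantum group. An element $f\in\LOQ$ lies in $Z\LOQ$ if and only if $\widehat f(\al)\in\C(F^\al)^{-1}$ for all $\al$. In that case $f$ agrees with $f((\chi^\al)^*)\,\chi^\al\cdot\vphi$ on every $(u^\al_{ij})^*$. Moreover, $\mc{N}\cdot Z\LOQ\subseteq Z\LOQ$.
\end{lem}

\begin{proof}
Put $e^\al_{ij}=\lm^\al_id_\al(u^\al_{ij})^*$. By (\ref{e:PW}) the functionals $\vphi\cdot e^\al_{ij}$ are dual to the basis $(u^\al_{ij})$, whence $e^\al_{ij}*e^\be_{kl}=\delta_{\al\be}\delta_{jk}e^\al_{il}$. So $f\in Z\LOQ$ exactly when $f(e^\al_{ij})=c_\al\delta_{ij}$ for some scalars $c_\al$, which is the first assertion. The second holds because $(\chi^\al\cdot\vphi)(e^\al_{ij})=\delta_{ij}$ and $f((\chi^\al)^*)=\sum_ic_\al/(\lm^\al_id_\al)=c_\al$.

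Let $f\in Z\LOQ$ and $c=a*b-b*a$ with $a,b\in\mc{A}$. If $x\in\mc{N}_0$, then $cx\in\mc{A}$ involves only finitely many co-representations. Hence $f(cx)=\vphi(cxz)$ for some $z\in\mc{N}_0$, and this vanishes because $xz$ is cocommutative. By normality, $f(cx)=0$ for all $x\in\mc{N}$.
\end{proof}

As in the proof of \cite[Theorem 3.7]{AC}, we now exploit the traciality of $\vphi$ on $\mc{N}$.

\begin{lem}\label{l:cut}
Let $\G$ be a compact quantum group and $f\in Z\LOQ$. There are projections $e_n\in\mc{N}$ increasing to $1$, and elements $x_n\in\mc{N}$, such that $e_n\cdot f=x_n\cdot\vphi$.
\end{lem}

\begin{proof}
Write $f|_{\mc{N}}=\vphi(\,\cdot\,h)$ with $h$ in the tracial space $L^1(\mc{N},\vphi)$. Let $e_n=1_{[0,n]}(|h^*|)$ and $x_n=e_nh\in\mc{N}$. The functionals $e_n\cdot f$ and $x_n\cdot\vphi$ agree on $\mc{N}$. By Lemma \ref{l:coeff} both are class functions, and a class function is determined by its values on the characters.
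\end{proof}

\begin{thrm}\label{t:Lp}
Let $\G$ be a compact quantum group. Then $Z\LIQ=\mc{N}$, and
$$Z\LPQ=\overline{\spn}\{\chi^\al D^{1/p}\mid\al\in\Irr(\G)\},\qquad1\leq p<\infty,$$
the closure being taken in the norm of $\LPQ$.
\end{thrm}

\begin{proof}
Only the inclusions from left to right need proof. Let $\eta\in Z\LPQ$, and apply Lemma \ref{l:cut} to $\iota_p(\eta)$. Since $\iota_p$ is an injective module map, $e_n\eta=x_nD^{1/p}$. If $p=\infty$, then $\eta$ is the strong limit of the $x_n$ and so lies in $\mc{N}$. If $p<\infty$, then $x_nD^{1/p}\rightarrow\eta$ in norm. By the Kaplansky density theorem each $x_n$ is the strong limit of a bounded net in $\mc{N}_0$, so $x_nD^{1/p}$ is in the norm closure of $\mc{N}_0D^{1/p}$.
\end{proof}

For a Kac algebra we have $Z\LOQ=\mc{Z}(\LOQ)$, by (\ref{e:center}) and Lemma \ref{l:coeff}. Thus Theorem \ref{t:Lp} also contains \cite[Corollary 3.9]{AC}.

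We turn to the operator norm. In the Kac case one can use the $\vphi$-preserving conditional expectation onto $\mc{N}$. Otherwise there is no such map, as $\mc{N}$ is not invariant under the modular group (see \cite{KW}). We construct an expectation out of the fusion rules instead. It need not be normal, so we define it on all of $\LIQ$ and check directly that it fixes $\mc{N}$. The construction combines Weyl's formulas with the classical averaging of an operator along its diagonals by an invariant mean.

Let $K$ be a compact Lie group with identity component $K^\circ$, and denote the character of $\al\in\Irr(K)$ by $\xi_\al$. Fix a maximal torus $T$ and a system of positive roots. Let $\mf{n}$ be the sum of the positive root spaces and $\rho$ the half sum of the positive roots. We regard weights as elements of the Lie algebra $\mf{t}$ of $T$ by means of a $K$-invariant inner product. The normalizer of $T$ in $K$ induces a finite group $\widetilde W$ of isometries of $\mf{t}$. For $\al\in\Irr(K)$ set
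$$\mc{O}_\al=\widetilde W(\lm+\rho),$$
where $\lm$ is the highest weight of an irreducible constituent of $\al|_{K^\circ}$. These constituents are conjugate under $K$, so $\mc{O}_\al$ does not depend on the choice of $\lm$.

In each component $C$ of $K$ choose an element $g$ normalizing $T$ and $\mf{n}$. Let $S$ be the identity component of the centralizer of $g$ in $T$. Its Lie algebra $\mf{s}$ is the space of $g$-fixed vectors in $\mf{t}$, and it contains $\rho$. The characters $e^\mu$ of $S$ are indexed by a lattice $X$ spanning $\mf{s}$. Put
$$\delta(s)=\det\big(1-\mathrm{Ad}(sg)^{-1}|_{\mf{n}}\big),\qquad s\in S.$$
We use the conjugacy theorem and Weyl's integration formula in the following form; see \cite[\S1]{Segal} and \cite[\S2]{Wendt}.
\begin{quote}
(W) There is a finite group $W_C$ of affine transformations of $S$, preserving $|\delta|$, such that $s\mapsto sg$ induces a homeomorphism of $S/W_C$ onto the space of $K^\circ$-conjugacy classes in $C$. Under it, Haar measure on $C$ corresponds to $c^2|\delta(s)|^2\,ds$ for a constant $c>0$.
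\end{quote}
When $K$ is connected one may take $g=1$. Then $S=T$, and both $W_C$ and $\widetilde W$ are the Weyl group.

Let $\mc{H}\subseteq L^2(K)$ and $\mc{D}\subseteq L^\infty(K)$ consist of the functions invariant under conjugation by $K^\circ$, with $\mc{D}$ acting on $\mc{H}$ by multiplication. By (W), the formula
$$(J_C\zeta)(s)=c\,\delta(s)\zeta(sg)$$
defines a partial isometry $J_C:\mc{H}\rightarrow L^2(S)$. Let $P\in\mc{B}(\mc{H})$ be the projection onto the functions invariant under conjugation by all of $K$.

\begin{lem}\label{l:weights}
Let $K$ be a compact Lie group and $\al,\be,\gamma\in\Irr(K)$.
\begin{enumerate}
\item If $\mu\in X$ and $\la J_C\xi_\al,e^\mu\ra\neq0$, then $\mu+\rho\in\mc{O}_\al$.
\item If $N^\be_{\gamma\al}\neq0$, then each point of $\mc{O}_\be$ is within distance $R_\gamma$ of $\mc{O}_\al$, where $R_\gamma$ is the greatest length of a weight of $\gamma$.
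\end{enumerate}
\end{lem}

\begin{proof}
(1) For connected $K$ this is Weyl's character formula. In general, let $H_\al$ be the space of $\al$. The element $sg$ acts on the cochain complex $\bigwedge^\bullet\mf{n}^*\ten H_\al$, and the Euler--Poincar\'e principle gives
$$\delta(s)\xi_\al(sg)=\sum_j(-1)^j\,\mathrm{tr}\big(sg\mid H^j(\mf{n},H_\al)\big).$$
By Kostant's theorem \cite[Theorem 5.14]{Kostant}, the weights of $T$ in the $\mf{n}$-cohomology of the irreducible module of highest weight $\lm$ are the $w(\lm+\rho)-\rho$, with $w$ in the Weyl group of $K^\circ$. So all weights of $H^\bullet(\mf{n},H_\al)$ lie in $\mc{O}_\al-\rho$. The element $sg$ permutes the weight spaces, and only those whose weight $\mu$ is fixed by $g$ contribute to the trace. Such a $\mu$ lies in $X$, and its contribution is a multiple of $e^\mu(s)$.

(2) A highest weight of $\be|_{K^\circ}$ is the sum of a highest weight of $\al|_{K^\circ}$ and a weight of $\gamma$. This proves the claim for one point of $\mc{O}_\be$, and hence for all, since $\widetilde W$ acts isometrically.
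\end{proof}

For each component fix a translation invariant mean $m$ on $X$. Averaging the operators $e^{-\mu}ye^\mu$ over $\mu$ with respect to $m$ defines a conditional expectation $\mc{E}_C:\mc{B}(L^2(S))\rightarrow L^\infty(S)$. The Fourier coefficient of $\mc{E}_C(y)$ at $\nu\in X$ is
\begin{equation}\label{e:mean}
m\big(\mu\mapsto\la ye^\mu,e^{\mu+\nu}\ra\big).
\end{equation}
Using (W), define $\Phi:\mc{B}(\mc{H})\rightarrow\mc{D}$ one component at a time by
\begin{equation}\label{e:Phi}
\Phi(y)(sg)=\sum_{w\in W_C}\mc{E}_C(J_CyJ_C^*)(ws),\qquad s\in S.
\end{equation}

\begin{lem}\label{l:Phi}
Let $K$ be a compact Lie group. Then $\Phi$ is a conditional expectation onto $\mc{D}$, and $\Phi(P)\geq|K/K^\circ|^{-1}$.
\end{lem}

\begin{proof}
The map $\Phi$ is completely positive. It is a $\mc{D}$-bimodule map, since $J_C$ intertwines $h\in\mc{D}$ with the $W_C$-invariant function $s\mapsto h(sg)$. To see that it is unital, consider the unitaries
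$$U_w\zeta=\frac{\delta}{\delta\circ w}\,(\zeta\circ w),\qquad w\in W_C,$$
on $L^2(S)$. They form a finite group whose space of fixed vectors is the range of $J_C$, so $J_CJ_C^*=|W_C|^{-1}\sum_wU_w$. From $U_wh=(h\circ w)U_w$ we get $(h-h\circ w)\mc{E}_C(U_w)=0$ for every $h\in C(S)$. A non-trivial affine transformation of a torus has a null fixed point set, so $\mc{E}_C(U_w)=0$ for $w\neq1$. Hence $\Phi(1)=1$.

Next, $P=|K/K^\circ|^{-1}\sum_{k\in K/K^\circ}A_k$, where $A_k$ is the unitary on $\mc{H}$ induced by conjugation with $k$. Let $q_k\in\mc{D}$ be the indicator function of the union of the $K^\circ$-conjugacy classes fixed by $k$. The argument just used gives $\Phi(A_k)(1-q_k)=0$, while $A_kq_k=q_k$. Therefore $\Phi(A_k)=q_k\geq0$. As $q_1=1$, the inequality follows.
\end{proof}

\begin{prop}\label{p:E}
Let $\G$ be a compact quantum group with the fusion rules of a compact Lie group $K$. There is a conditional expectation $E:\LIQ\rightarrow Z\LIQ$ which maps $C(\G)$ into the norm closure of $\mc{N}_0$.
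\end{prop}

\begin{proof}
Identify $\Irr(\G)$ with $\Irr(K)$. Let $V:\mc{H}\rightarrow\LTQ$ be the partial isometry with $V^*V=P$ and $V\xi_\al=\Lambda_\vphi(\chi^\al)$. Equality of the fusion rules means that $\chi^\al V=V\xi_\al$, with $\xi_\al$ now acting by multiplication. The algebra $\mc{N}$ acts faithfully on the range of $V$, and $ZL^\infty(K)$ acts faithfully on $P\mc{H}$. Hence there is a $*$-isomorphism $\theta:ZL^\infty(K)\rightarrow\mc{N}$ with $\theta(f)V=Vf$ and $\theta(\xi_\al)=\chi^\al$. By the Peter--Weyl theorem, $\theta$ carries $ZC(K)$ onto the norm closure of $\mc{N}_0$.

We claim that $\Phi(V^*xV)$ is a continuous function for every $x\in C(\G)$. It is enough to consider $x=u^\gamma_{ij}$. Fix a component $C$ and put $y=J_CV^*xVJ_C^*$. For $\mu,\nu\in X$,
$$\la ye^\mu,e^{\mu+\nu}\ra=\sum_{\al,\be}\la e^\mu,J_C\xi_\al\ra\,\vphi\big((\chi^\be)^*x\chi^\al\big)\,\la J_C\xi_\be,e^{\mu+\nu}\ra.$$
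The sum is finite by Lemma \ref{l:weights}(1). Since $x\chi^\al$ is a sum of coefficients of $\gamma\ten\al$, the middle factor vanishes unless $N^\be_{\gamma\al}\neq0$. By Lemma \ref{l:weights}, the left side can therefore be non-zero only if $\mu$ belongs to one of the sets
$$Y_w=\{\mu\in X\mid\ |\nu+(1-w)(\mu+\rho)|\leq R_\gamma\},\qquad w\in\widetilde W.$$
Suppose that $|\nu|>R_\gamma$. If $w$ fixes $\mf{s}$ pointwise, then $Y_w$ is empty. If not, choose $\mu_0\in X$ with $|(1-w)\mu_0|>2R_\gamma$. The translates $Y_w+n\mu_0$, $n\in\mathbb{Z}$, are then pairwise disjoint, so $m(Y_w)=0$. As $\widetilde W$ is finite, the mean (\ref{e:mean}) vanishes. Thus $\mc{E}_C(y)$ is a trigonometric polynomial, and the claim follows from (\ref{e:Phi}) and (W).

Taking $x=1$, we see that $r:=\Phi(P)$ is continuous. It is bounded below by Lemma \ref{l:Phi}. Let $Q:\mc{D}\rightarrow ZL^\infty(K)$ be the average over conjugation by $K/K^\circ$, and set
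$$E(x)=\theta\big(Q(r^{-1}\Phi(V^*xV))\big),\qquad x\in\LIQ.$$
This map is completely positive with values in $\mc{N}$, and by the claim it sends $C(\G)$ into $\theta(ZC(K))$. For $f\in ZL^\infty(K)$ we have $\Phi(V^*\theta(f)V)=\Phi(fP)=fr$, so $E(\theta(f))=\theta(f)$. Hence $E$ is a conditional expectation onto $\mc{N}$, which equals $Z\LIQ$ by Theorem \ref{t:Lp}.
\end{proof}

\begin{thrm}\label{t:norm}
Let $\G$ be a compact quantum group with the fusion rules of a compact group $K$. Then
$$ZC(\G)=\overline{\spn}\{\chi^\al\mid\al\in\Irr(\G)\},$$
the closure being taken in the operator norm.
\end{thrm}

\begin{proof}
Let $x\in ZC(\G)$. If $K$ is a Lie group, then $x=E(x)$ lies in the norm closure of $\mc{N}_0$ by Proposition \ref{p:E}.

In general, given a finite set $\mc{F}\subseteq\Irr(\G)$, let $\mc{R}$ be the set of irreducible constituents of tensor products of members of $\mc{F}$ and their conjugates. The coefficients of the members of $\mc{R}$ generate a compact quantum group $\G_{\mc{F}}$ with $C(\G_{\mc{F}})\subseteq C(\G)$. It has the fusion rules of the quotient of $K$ by the joint kernel of $\mc{F}$, which is a Lie group. Since $L^\infty(\G_{\mc{F}})$ is invariant under the modular group, there is a $\vphi$-preserving conditional expectation $E_{\mc{F}}$ onto it. This map fixes $u^\al_{ij}$ for $\al\in\mc{R}$ and annihilates the other coefficients. Hence $E_{\mc{F}}(x)\rightarrow x$ in norm as $\mc{F}$ increases, and $E_{\mc{F}}(x)\in ZC(\G_{\mc{F}})$ by Lemma \ref{l:coeff}. The Lie case now gives the result.
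\end{proof}

\begin{cor}\label{c:Gq}
Let $G$ be a simply connected compact semisimple Lie group with maximal torus $T$ and Weyl group $W$, and let $0<q<1$. The characters of $G_q$ span a norm dense subspace of $ZC(G_q)$, and $ZC(G_q)\cong C(T/W)$.
\end{cor}

\begin{proof}
The deformation $G_q$ has the fusion rules of $G$ \cite[\S2.4]{NT}. The isomorphism is given by $\theta$.
\end{proof}

Since $G_q$ is co-amenable \cite[\S2.7]{NT}, its reduced and universal $C^*$-algebras coincide, so this answers Woronowicz's question for $G_q$ in either form. Theorem \ref{t:norm} applies equally to all twists of $G_q$ and to all quantum groups monoidally equivalent to them.

Proposition \ref{p:E} also gives density for some non-commutative fusion rules. Suppose that a discrete group $H$ acts on a set $I$. The reduced crossed product $C(\G^I)\rtimes_rH$ is the $C^*$-algebra of a compact quantum group $\G\wr_IH$, in which the canonical unitaries $v_t$, $t\in H$, are group-like \cite{Wang}. Its irreducible characters are the elements $\chi v_t$, with $\chi$ an irreducible character of $\G^I$.

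\begin{cor}
Let $\G$ have the fusion rules of a compact Lie group, and let $H$ be any discrete group acting on a set $I$. Then the characters span a norm dense subspace of $ZC(\G\wr_IH)$.
\end{cor}

\begin{proof}
The tensor power $E_I$ of $E|_{C(\G)}$ is an $H$-equivariant conditional expectation of $C(\G^I)$ onto the closed span of its characters. This span is $ZC(\G^I)$, by Theorem \ref{t:norm}. By equivariance, $av_t\mapsto E_I(a)v_t$ extends to a contraction $\widetilde E$ of the reduced crossed product, with range in the closed span of the characters. Let $x$ be cocommutative, with Fourier coefficients $x_t\in C(\G^I)$. As $\Gamma(x_t)$ is the coefficient of $\Gamma(x)$ at $(t,t)$, each $x_t$ is cocommutative. Thus $\widetilde E(x)$ and $x$ have the same coefficients, and so are equal.
\end{proof}

Our last result concerns the center of $\LOQ$. For a compact Kac algebra it is the range of a completely contractive projection \cite[Theorem 3.8]{AC}. We show that the Kac hypothesis cannot be weakened. Daws \cite{Daws} found a similar characterization in terms of splittings of the convolution map. The passage from (3) to a contraction below uses two standard devices of Banach space theory, trace duality and tensor powers.

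\begin{thrm}\label{t:Kac}
Let $\G$ be a compact quantum group. The following are equivalent.
\begin{enumerate}
\item $\G$ is a Kac algebra.
\item There is a contractive projection of $\LOQ$ onto its center.
\item There is a completely bounded projection of $L^1(\G^{\mathbb{N}})$ onto its center.
\end{enumerate}
\end{thrm}

\begin{proof}
Condition (1) implies (2) and (3) by \cite[Theorem 3.8]{AC}. For the converses write $M=\LIQ$ and $\mc{Z}=\mc{Z}(\LOQ)$, and let $\mc{Z}^\perp\subseteq M$ be the annihilator of $\mc{Z}$. We first produce a contraction $\Psi:\LOQ\rightarrow M^*$ such that
\begin{equation}\label{e:Psi}
\Psi(f)=f\quad(f\in\mc{Z}),\qquad\Psi(f)|_{\mc{Z}^\perp}=0\quad(f\in\LOQ).
\end{equation}
Under (2), the given projection will do. Assume (3), with projection $\Pi$. For $f\in L^1(\G^n)$, let $\Pi_n(f)$ be the restriction of $\Pi(f\ten\vphi\ten\vphi\ten\cdots)$ to $L^\infty(\G^n)$. By (\ref{e:center}), $\Pi_n$ is a projection onto the center of $L^1(\G^n)$, and $\|\Pi_n\|_{cb}\leq\|\Pi\|_{cb}$. Therefore
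$$\omega_n\Big(\bigotimes_{i=1}^n(f_i\ten x_i)\Big)=\big\la\Pi_n(f_1\ten\cdots\ten f_n),x_1\ten\cdots\ten x_n\big\ra$$
defines a functional of norm at most $\|\Pi\|_{cb}$ on the $n$-th operator space projective tensor power of $\LOQ\hten M$. Slices of central functionals are central, again by (\ref{e:center}). So the right side vanishes as soon as one $x_i$ lies in $\mc{Z}^\perp$.

Let $\odot$ denote the algebraic tensor product. For $t=t_0+t_1$, with $t_0=\sum_kf_k\ten x_k\in\mc{Z}\odot M$ and $t_1\in\LOQ\odot\mc{Z}^\perp$, put $\tau(t)=\omega_1(t)=\sum_kf_k(x_k)$. Then
$$\omega_n(t^{\ten n})=\omega_n(t_0^{\ten n})=\tau(t)^n.$$
Hence $|\tau(t)|^n\leq\|\Pi\|_{cb}\|t\|^n$ for all $n$, and so $|\tau(t)|\leq\|t\|$. Extend $\tau$ from the subspace of such $t$ to a contractive functional on $\LOQ\hten M$. Then $\Psi(f)(x)=\tau(f\ten x)$ satisfies (\ref{e:Psi}).

Now define a contraction $L:M\rightarrow M$ by $f(Lx)=\Psi(f)(x)$. Since $\vphi\in\mc{Z}$, we have $\vphi(L1)=1$, and faithfulness gives $L1=1$. A unital contraction is positive. Hence $\Psi$ is positive and $\Psi(f)(1)=f(1)$. In particular, if $0\leq f\leq\vphi$ then $0\leq\Psi(f)\leq\vphi$. Such a $\Psi(f)$ is normal, and so belongs to $\mc{Z}$ by (\ref{e:Psi}).

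Let $J$ and $\nabla$ be the modular conjugation and modular operator of $\vphi$. The formula
$$j(x)(y)=\la yJx^*J\Lambda_\vphi(1),\Lambda_\vphi(1)\ra,\qquad x,y\in M,$$
defines an order isomorphism of $M$ onto the linear span of the order interval $[0,\vphi]$, with $j(1)=\vphi$ and $j(x)(1)=\vphi(x)$. By (\ref{e:PW}), $\Lambda_\vphi(u^\al_{kl})$ is an eigenvector of $\nabla$ with eigenvalue $\lm^\al_k\lm^\al_l$. Therefore
$$j(x)((u^\al_{kl})^*)=\la\nabla^{1/2}\Lambda_\vphi(x),\Lambda_\vphi(u^\al_{kl})\ra=\sqrt{\lm^\al_k\lm^\al_l}\;\vphi((u^\al_{kl})^*x).$$
Comparing (\ref{e:center}) with Lemma \ref{l:coeff}, we find that $j(x)\in\mc{Z}$ if and only if $x\in Z\LIQ=\mc{N}$.

It follows that $E'=j^{-1}\Psi j$ is a positive unital $\vphi$-preserving projection of $M$ onto $\mc{N}$. By Tomiyama's theorem it is an $\mc{N}$-bimodule map. For $a=(u^\al_{ii})^*$, traciality of $\vphi$ on $\mc{N}$ gives
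$$\frac{1}{\lm^\al_id_\al}=\vphi(a\chi^\al)=\vphi(E'(a)\chi^\al)=\vphi(\chi^\al E'(a))=\vphi(\chi^\al a)=\frac{\lm^\al_i}{d_\al}.$$
Thus every $\lm^\al_i$ equals $1$, and $\G$ is a Kac algebra.
\end{proof}

\begin{remark}
For $0<q<1$, Theorem \ref{t:Kac} shows that the center of $L^1(SU_q(2)^{\mathbb{N}})$ is not the range of any completely bounded projection. So the conjecture of \cite{AC} on $\mc{Z}(\LOQ)$ cannot be reached in general by the method that proves it for Kac algebras. In the notation above, the conjecture says that $j(\mc{N})$ is dense in $\mc{Z}(\LOQ)$. Theorem \ref{t:Lp} is the corresponding statement for the embedding $x\mapsto x\cdot\vphi$. Its proof does not transfer, because $j$ is not an $\mc{N}$-module map outside the Kac case.
\end{remark}

\end{document}
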